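\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}:}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{A monotonicity proof of long range scattering for\\
critical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of global existence, sharp decay and modified scattering
for small solutions of the cubic nonlinear Schr\"odinger equation on the line
and of the Coulomb Hartree equation in every dimension $n\geq2$.
All three conclusions follow from one differential inequality, which shows
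that a certain time dependent norm of the profile is nonincreasing.
The argument is the same for both equations and needs no bootstrap.
In one dimension it gives an explicit smallness threshold.
\end{abstract}

\section{Introduction}

When the nonlinearity of a dispersive equation acts as a potential of size $1/t$,
small solutions may decay like free waves and still fail to approach one,
because their phase drifts logarithmically.
The basic examples are the cubic nonlinear Schr\"odinger equation (NLS) on the line
and the Hartree equation with Coulomb potential.

For both equations, sharp decay and modified scattering from small data were proved
by Hayashi and Naumkin \cite{HN}, using a factorization of the free group.
Kato and Pusateri \cite{KP} gave a second proof, by stationary phase in Fourier space.
For NLS there are also the proof along rays of Lindblad and Soffer \cite{LS},
the wave packet proof of Ifrim and Tataru \cite{IT},
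and the inverse scattering analysis of Deift and Zhou \cite{DZ}, which allows large data;
see the survey \cite{Murphy}.
Van Hoose \cite{VH} applied wave packets to the Hartree equation for $n=2,3$.
For $n=3$, Pausader and Xie \cite{PX} recently obtained $L^2$ asymptotics
under weaker hypotheses by working in physical space.

The small data proofs share one scheme. A decay bound implies slow growth of a weighted norm,
slow growth implies the decay bound, and a bootstrap closes the circle.
The resulting bounds are then inserted in an asymptotic equation to obtain scattering.

The purpose of this note is to replace that scheme by a monotonicity formula.
We start from the equation for the profile used in \cite{HN},
and prove both main theorems of \cite{KP} at once.
Beyond elementary Fourier analysis and the theory of ordinary differential equations,
the only result we quote is the classical product inequality \eqref{Moser}.

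\medskip\noindent
{\bf Notations}:
We write $\widehat\varphi(\xi)=\F\varphi(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}\varphi(x)\,dx$
and $U(t)=e^{it\Delta/2}$. Throughout, $m:=[n/2]+1$, and
\[
\|\varphi\|_{H^{m,0}}:=\|\langle\nabla\rangle^m\varphi\|_{L^2},\qquad
\|\varphi\|_{H^{0,m}}:=\|\langle x\rangle^m\varphi\|_{L^2}=\|\widehat\varphi\|_{H^{m,0}} .
\]
The spaces
\[
\Sigma:=H^{m,0}\cap H^{0,m},\qquad Y:=L^2\cap L^\infty
\]
carry the sum of the two norms. Since $m>n/2$, the space $H^{m,0}$ embeds in $Y$.
Unless stated otherwise, constants depend only on $n$. A prime denotes a time derivative.
Moser's inequality \cite[Chapter 13, Proposition 3.7]{Taylor} states that
\begin{equation}\label{Moser}
\|\varphi\psi\|_{H^{m,0}}\lesssim
\|\varphi\|_{L^\infty}\|\psi\|_{H^{m,0}}+\|\varphi\|_{H^{m,0}}\|\psi\|_{L^\infty}
\qquad\text{for }\varphi,\psi\in H^{m,0}.
\end{equation}
For $m=1$ it follows from the product rule.

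\subsection{The problems}

We study the Cauchy problem
\begin{equation}\label{eqs}
i\partial_tu+\tfrac12\Delta u=g(u),\qquad u(1)=U(1)u_*,\qquad (t,x)\in\R\times\R^n,
\end{equation}
where $g(u)=V(u)u$, $V(u)=K*|u|^2$, and
\begin{equation}\label{K}
K=\delta_0,\quad n=1\quad\text{(NLS)},\qquad\text{or}\qquad
K=|x|^{-1},\quad n\geq2\quad\text{(Hartree)}.
\end{equation}
Solutions are understood in the sense of Duhamel's formula.
The \emph{profile} of $u$ is $f(t):=U(-t)u(t)$, so that $f(1)=u_*$.
Both kernels are real and homogeneous of degree $-1$.
This is the borderline degree at which ordinary scattering fails \cite{Barab,HT}.
The corresponding modified wave operators are due to Ozawa \cite{Ozawa}
and to Ginibre and Ozawa \cite{GO}.

\subsection{Main ideas in the proof}

In \cite{HN,KP} one writes $i\partial_t\widehat f=t^{-1}g(\widehat f)+R$
and removes the first term on the right by a phase rotation. Call the rotated function $z$.
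The norm $\|f\|_{H^{0,m}}$ is allowed to grow like $t^\alpha$,
where $\alpha$ must be small enough for $R$ to remain integrable.

We divide this norm instead by $t^{1/4}$, the power gained in the linear estimate
\eqref{lin} below, and consider
\[
E=\kappa\,t^{-1/4}\|f\|_{H^{0,m}},\qquad Q=\|z\|_Y+E,
\]
where $\kappa$ is the constant in that estimate. This choice has three effects.
First, $Q$ bounds $t^{n/2}\|u\|_{L^\infty}$.
Second, every nonlinear term in $z'$ and $E'$ is $O(Q^2E/t)$, with no assumption on the solution.
Third, differentiating the weight produces the negative term $-E/4t$.
For small $Q$ this term absorbs all the others, and we obtain
\begin{equation}\label{idea}
\|z'\|_Y+E'\leq0 .
\end{equation}
Hence $Q$ is nonincreasing, which gives global existence and decay.
Also, the curve $z$ has length at most $E(t)$ after time $t$, which gives scattering.

Compared with \cite{HN}, no bootstrap hypothesis or auxiliary exponents are needed,
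the unweighted Sobolev norm plays no role in the a priori estimate,
and convergence requires no further estimate.
Compared with \cite{KP} and \cite{IT}, we also avoid multilinear oscillatory integrals,
wave packets and Strichartz estimates.
Finally, we write the Coulomb kernel as an integrable function plus a smooth one.
The first part behaves like $\delta_0$, and the second is controlled by the $L^2$ norm.
This dispenses with the Hardy--Littlewood--Sobolev inequality, the Lorentz spaces,
and the separate treatment of $n=2$ by Riesz transforms in \cite{KP}.

The individual estimates behind \eqref{idea} are known.
Equation \eqref{w}, the comparison in lemma \ref{lemlin} and the phase rotation come from \cite{HN}.
In one dimension, a remainder bound that is linear in the weighted norm and has the factor $t^{-1/4}$
appears in \cite[Section 2.2]{IT}.
The splitting in \eqref{dz} belongs to the Hayashi--Naumkin method;
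Cho and Lee \cite[Section 4.1]{CL} use it in the same form, within a bootstrap.
Splitting a kernel into near and far parts is standard (see for instance \cite[Section 2]{HX}).
So is bounding a displacement by the decrease of a scalar function, as in \cite{Caristi}.
Our contribution is to combine these estimates into the monotonicity formula \eqref{idea},
which we have not seen in the literature.

\subsection{Reformulation of \eqref{eqs} and statement of results}

In terms of the profile, \eqref{eqs} reads
\begin{equation}\label{f}
if'=U(-t)\,g\big(U(t)f\big),\qquad f(1)=u_* .
\end{equation}
For $t>0$, expanding the square in the kernel $(2\pi it)^{-n/2}e^{i|x-y|^2/2t}$ of $U(t)$ gives
\[
U(t)=P_tS_t\F,\qquad
(P_t\varphi)(x):=(it)^{-n/2}e^{i|x|^2/2t}\varphi(x/t),\qquad
S_t:=\F\,e^{i|x|^2/2t}\,\F^{-1}.
\]
The operator $S_t$ is unitary on $H^{m,0}$.
The homogeneity of $K$ gives $g(P_t\varphi)=t^{-1}P_t\,g(\varphi)$.
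Setting $w:=\widehat f$ and $v:=S_tw$, we therefore have
\begin{equation}\label{w}
u=P_tv,\qquad it\,w'=S_t^{-1}g(v).
\end{equation}
Since $|\widehat u|=|w|$, the phase correction and the modified profile can be written as
\begin{equation}\label{z}
\Theta(t):=\int_1^tV(\widehat u(s))\,\frac{ds}{s}=\int_1^tV(w(s))\,\frac{ds}{s},
\qquad z:=e^{i\Theta}w .
\end{equation}

\begin{theo}\label{main}
Let $K$ be as in \eqref{K}. There is $\e_0>0$ such that, if $\|u_*\|_\Sigma\leq\e\leq\e_0$,
then \eqref{eqs} has a unique solution $u\in C(\R;\Sigma)$, and
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\e\,(1+|t|)^{-n/2},\qquad t\in\R .
\end{equation}
Moreover, there is a unique $W\in L^2\cap L^\infty$ such that
\begin{equation}\label{scat}
\Big\|\widehat f(t)\exp\Big(i\int_1^tK*|\widehat u(s)|^2\,\frac{ds}{s}\Big)-W\Big\|_{L^2\cap L^\infty}
\lesssim\e\,t^{-1/6},\qquad t\geq1 .
\end{equation}
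\end{theo}

\noindent{\bf Remarks}. The following points are justified at the end of section \ref{sectheo}.
They are not used in the proof of the theorem.
\begin{enumerate}
\item
Theorem \ref{main} contains theorems 1.1 and 1.4 of \cite{KP}, with $\delta=1/6$ in their notation.
The statements in the arXiv version of \cite{KP} have $-i$ in the exponential.
This is a misprint: the proofs there use $+i$, and with $-i$ there is no limit unless $u_*=0$.

\item
The exponent $1/6$ can be replaced by $1/4-C\e^2$.
Also, there is a real $\Phi\in L^\infty$ such that, uniformly in $x\in\R^n$ and $t\geq1$,
\begin{equation}\label{as}
u(t,x)=(it)^{-n/2}e^{i|x|^2/2t}\,\big(We^{-iV(W)\log t-i\Phi}\big)(x/t)+O(\e\,t^{-n/2-1/6}).
\end{equation}

\item
For NLS the constants are explicit. If $u_*\in\Sigma$ and
\[
q:=\|\widehat u_*\|_{L^\infty}+\pi^{-1/4}\|xu_*\|_{L^2}\leq\tfrac16,
\]
then $u$ exists for all $t\geq1$, with
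$\|u(t)\|_{L^\infty}\leq q\,t^{-1/2}$ and $\|z(t)-W\|_{L^\infty}\leq q\,t^{-1/6}$ for some $W\in L^\infty$.
\end{enumerate}

The proof uses two elementary lemmas.

\begin{lem}\label{lemlin}
There is a constant $\kappa>0$ such that, for $t\geq1$,
\begin{equation}\label{lin}
\|(S_t^{\pm1}-1)\varphi\|_Y\leq\kappa\,t^{-1/4}\|\varphi\|_{H^{m,0}} .
\end{equation}
\end{lem}

\begin{lem}\label{lemg}
There is a constant $A>0$ such that
\begin{align}
\label{tame}
\|g(\varphi)\|_X&\leq A\,\|\varphi\|_Y^2\,\|\varphi\|_X
&&\text{for }X=H^{m,0},\ H^{0,m},\\
\label{lip}
\|g(\varphi)-g(\psi)\|_X&\leq A\max(\|\varphi\|_X,\|\psi\|_X)^2\,\|\varphi-\psi\|_X
&&\text{for }X=Y,\ \Sigma .
\end{align}
\end{lem}

With these constants we define
\begin{equation}\label{EQ}
E(t):=\kappa\,t^{-1/4}\|w(t)\|_{H^{m,0}},\qquad Q(t):=\|w(t)\|_Y+E(t).
\end{equation}
Theorem \ref{main} will follow from the next statement.

\begin{pro}\label{mono}
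Let $u\in C([1,T);\Sigma)$ solve \eqref{eqs}, and suppose that $12A\,Q(1)^2\leq1$.
Then, for almost every $t\in[1,T)$,
\begin{equation}\label{monoeq}
Q'\leq\|z'\|_Y+E'\leq0\qquad\text{and}\qquad tE'\leq-\tfrac16E .
\end{equation}
\end{pro}

The proposition and the lemmas are proved in section \ref{secpro},
and the theorem in section \ref{sectheo}.

\section{Proof of proposition \ref{mono}}\label{secpro}

We assume the two lemmas for the moment.
By \eqref{w} and lemma \ref{lemg}, $w$ is $C^1$ with values in $H^{m,0}$, and so $z$ is $C^1$ with values in $Y$.
In particular $E$ and $Q$ are locally Lipschitz.
Since $\|v\|_{H^{m,0}}=\|w\|_{H^{m,0}}$, the bounds \eqref{lin} and \eqref{tame} give
\begin{equation}\label{basic}
\|v-w\|_Y\leq E,\qquad \|v\|_Y\leq Q,\qquad
\kappa\,t^{-1/4}\|g(v)\|_{H^{m,0}}\leq AQ^2E .
\end{equation}

\step{Weighted estimate}
By \eqref{w} we have $t\|w'\|_{H^{m,0}}=\|g(v)\|_{H^{m,0}}$. Hence
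\begin{equation}\label{dE}
tE'\leq\big(AQ^2-\tfrac14\big)E .
\end{equation}

\step{Estimate for the modified profile}
By \eqref{w} and \eqref{z}, $it\,z'=e^{i\Theta}\big(S_t^{-1}g(v)-g(w)\big)$, and $\Theta$ is real.
Using \eqref{lin}, \eqref{lip} and \eqref{basic}, we get
\begin{equation}\label{dz}
t\|z'\|_Y\leq\|(S_t^{-1}-1)g(v)\|_Y+\|g(v)-g(w)\|_Y\leq2AQ^2E .
\end{equation}

\step{Monotonicity}
Let $y:=12AQ^2-1$. Since $\|w\|_Y=\|z\|_Y$, the sum of \eqref{dE} and \eqref{dz} gives
\begin{equation}\label{dQ}
Q'\leq\|z'\|_Y+E'\leq\frac{E}{4t}\,y .
\end{equation}
Thus $y'\leq(6AQE/t)\,y$, a linear inequality with a continuous coefficient.
As $y(1)\leq0$, it follows that $y\leq0$ on $[1,T)$, that is, $AQ^2\leq\frac1{12}$.
Now \eqref{dQ} and \eqref{dE} give \eqref{monoeq}. \hfill$\Box$

\step{Proof of lemma \ref{lemlin}}
We have $|e^{\pm i|x|^2/2t}-1|\leq\min(2,|x|/\sqrt t)$.
Put $b(x):=\min(2,|x|/\sqrt t)\langle x\rangle^{-m}$.
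By Plancherel's theorem and the Cauchy--Schwarz inequality, the left side of \eqref{lin}
is at most $(\|b\|_{L^\infty}+\|b\|_{L^2})\|\varphi\|_{H^{m,0}}$.
Here $\|b\|_{L^\infty}\leq t^{-1/2}$ and, since $2m\geq n+1$,
\[
\|b\|_{L^2}^2\lesssim\int_0^\infty\min(4,r^2/t)\,\frac{dr}{r^2}=4\,t^{-1/2}. \tag*{$\Box$}
\]

\step{Proof of lemma \ref{lemg}}
Write $K=\mu+k$, where $\mu$ is a finite measure and $k\in W^{m,\infty}$.
For NLS take $k=0$. For the Hartree equation take $\mu=\chi|x|^{-1}$,
with $\chi\in C_c^\infty$ equal to $1$ near the origin; this function is integrable because $n\geq2$.
Estimating $a\bar b$ in $L^\infty$ and in $L^1$ respectively, we find
\begin{equation}\label{pot}
\|\mu*(a\bar b)\|_{L^\infty}+\|k*(a\bar b)\|_{W^{m,\infty}}\lesssim\|a\|_Y\|b\|_Y .
\end{equation}
We claim that, for $X=Y$, $H^{0,m}$ and $H^{m,0}$,
\begin{equation}\label{tri}
\big\|\big(K*(a\bar b)\big)c\big\|_X\lesssim
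\|a\|_X\|b\|_Y\|c\|_Y+\|a\|_Y\|b\|_X\|c\|_Y+\|a\|_Y\|b\|_Y\|c\|_X .
\end{equation}
For the first two spaces this is immediate from \eqref{pot}.
For $H^{m,0}$, the contribution of $k$ is bounded by \eqref{pot} and the Leibniz rule.
The contribution of $\mu$ is bounded by applying \eqref{Moser} twice,
since convolution with $\mu$ is bounded on $L^\infty$ and on $H^{m,0}$.
This proves \eqref{tri}. Taking $a=b=c$ gives \eqref{tame}.
Changing one factor at a time from $\varphi$ to $\psi$, and using $\Sigma\subset Y$,
gives \eqref{lip}. \hfill$\Box$

\section{Proof of theorem \ref{main}}\label{sectheo}

\step{Local existence and uniqueness}
The group $U(t)$ is strongly continuous on $\Sigma$.\footnote{
We recall the proof of this standard fact. For a Schwartz function $\varphi$ let
$a_j:=\sum_{|\beta|\leq m-j}\|\langle x\rangle^j\partial^\beta\varphi\|_{L^2}$.
One integration by parts and the Cauchy--Schwarz inequality give $a_j^2\lesssim a_{j-1}a_{j+1}$
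for $0<j<m$. Hence $a_j\lesssim a_0+a_m\lesssim\|\varphi\|_\Sigma$.
Since $x^\beta U(t)=U(t)(x-it\nabla)^\beta$, we obtain
$\|U(t)\varphi\|_\Sigma\lesssim\langle t\rangle^m\|\varphi\|_\Sigma$.
Strong continuity follows by density.}
By \eqref{lip}, the right side of \eqref{f} is then continuous on $\R\times\Sigma$
and Lipschitz in $f$ on bounded sets. Picard's theorem gives a unique maximal solution,
of class $C^1$ with values in $\Sigma$.
By \eqref{tame}, with constants that are locally bounded in $t$,
\[
\|f'\|_\Sigma\lesssim\|u\|_Y^2\,\|f\|_\Sigma\lesssim\|f\|_\Sigma^3 .
\]
The first bound and Gronwall's lemma show that the solution continues as long as $\|u\|_Y$ stays bounded.
The second shows that, for small $\e$, it exists on $[-1,1]$ and satisfies $\|f\|_\Sigma\leq2\e$ there.
This gives \eqref{decay} for $|t|\leq1$.

\step{Global existence and decay}
Since $Q(1)\lesssim\|u_*\|_{H^{0,m}}\leq\e$, proposition \ref{mono} applies when $\e_0$ is small.
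By \eqref{w} and \eqref{basic}, for all $t\geq1$ in the interval of existence,
\[
\|u(t)\|_{L^2}+t^{n/2}\|u(t)\|_{L^\infty}=\|v(t)\|_Y\leq Q(t)\leq Q(1)\lesssim\e .
\]
So $u$ exists and satisfies \eqref{decay} for all $t\geq1$.
For $t\leq-1$, apply this result to $\overline{u(-t)}$.
It solves the same equation, and its profile at time $1$ is $\overline{f(-1)}$,
whose norm in $\Sigma$ is at most $2\e$.

\step{Scattering}
Integrating the inequalities \eqref{monoeq}, we obtain for $1\leq t\leq s$
\[
\|z(s)-z(t)\|_Y\leq E(t)-E(s)\leq E(1)\,t^{-1/6}\lesssim\e\,t^{-1/6}.
\]
Thus $z(s)$ has a limit $W$ in $Y$, and \eqref{scat} holds.
The function $W$ is unique, also within $L^\infty$, because it is the uniform limit of $z$.
The theorem is proved. \hfill$\Box$

\step{Justification of the remarks}
By \eqref{pot} and \eqref{scat},
\begin{equation}\label{phase}
t\,\Theta'=V(z)=V(W)+O_{L^\infty}(\e^2t^{-1/6}).
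\end{equation}

1. The $L^2$ norm is conserved because $V$ is real, so $\|W\|_{L^2}=\|u_*\|_{L^2}$.
The functions $z$, $\Theta$ and $W$ are continuous in $\xi$.
If $u_*\neq0$, choose $\xi$ with $W(\xi)\neq0$. Then $V(W)(\xi)>0$,
so $\Theta(t,\xi)$ tends continuously to infinity by \eqref{phase}.
Hence $we^{-i\Theta}=ze^{-2i\Theta}$ has no limit at $\xi$.

2. Inserting $Q\leq Q(1)$ in \eqref{dE} gives $E(t)\leq E(1)\,t^{-1/4+AQ(1)^2}$, which is the better rate.
By \eqref{phase}, $\Theta=V(W)\log t+\Phi+O_{L^\infty}(\e^2t^{-1/6})$ for some real $\Phi\in L^\infty$.
Since $u=P_tv$ and $\|v-e^{-i\Theta}z\|_{L^\infty}\leq E$, formula \eqref{as} follows.

3. For NLS, replace $\|\cdot\|_Y$ by $\|\cdot\|_{L^\infty}$ and $\|\cdot\|_{H^{m,0}}$ by
$\|\partial_\xi\cdot\|_{L^2}$ in \eqref{lin}--\eqref{EQ}.
The resulting forms of \eqref{tame} and \eqref{lip} hold with $A=3$.
By the Cauchy--Schwarz inequality, \eqref{lin} holds with $\kappa=\pi^{-1/4}$, since
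\[
\frac1{2\pi}\int_\R\frac{|e^{ix^2/2t}-1|^2}{x^2}\,dx
=\frac1{\pi t}\int_\R\sin\frac{x^2}{2t}\,dx=(\pi t)^{-1/2}.
\]
The proof of proposition \ref{mono} is unchanged, and its hypothesis becomes $q=Q(1)\leq\frac16$.
The conclusions follow as above, with conservation of mass supplying the $L^2$ bound
needed to continue the solution.

\end{document}
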